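\documentclass[10pt,fleqn]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\dy}{\partial}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\vtt}{\vartheta}
\newcommand{\tht}{\theta}
\newcommand{\tco}{\Theta}
\newcommand{\gb}{\nabla}
\newcommand{\gbi}{|\nabla|^{-1}}
\newcommand{\kpg}{\kappa_g}
\newcommand{\EV}{{\sf E}\mkern 2mu}
\newcommand{\EH}{{\sf E}'}
\newcommand{\Prob}{{\sf P}}
\newcommand{\TT}{{\sf T}}
\newcommand{\lsa}{\lessapprox}
\newcommand{\aand}{\quad\textrm{and}\quad}

\begin{document}

\title[Transition wavenumber of the BHT spectrum]
{The Batchelor--Howells--Townsend spectrum:\\the sharp transition wavenumber}
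\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady passive tracer $-\Delta\tht+u\cdot\gb\tht=g$ on the torus in dimension $d\ge2$, where $u$ is a random incompressible velocity with a power-law spectrum and arbitrary amplitude $U$.
For every power law of finite energy, including those of Kolmogorov and Kraichnan, we prove that the Batchelor--Howells--Townsend (BHT) law holds at wavenumbers $\kappa\gg U$, with its exact constant and a vanishing relative error.
It was previously known for large $U$ only in two dimensions, for steep spectra and $\kappa\gtrsim U^2$.
The threshold $U$ is optimal: in two dimensions the law fails for every source when $U^{r}\le\kappa\lesssim U$, where $r$ is any exponent above the classical one ($1/2$ for Kraichnan's spectrum).
Both facts follow from a corrected law, which accounts for sweeping and holds down to the classical wavenumber, up to logarithms.
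At the cost of a logarithm in the threshold, we also obtain the BHT law for individual Fourier modes.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Classical theory divides the inertial range of a weakly conserved, strongly diffusive tracer into two parts.
At the larger scales stirring dominates, and one expects the spectrum of Obukhov \cite{obukhov} and Corrsin \cite{corrsin}.
At the smaller scales diffusion dominates.
There Batchelor, Howells and Townsend \cite[henceforth BHT]{bht} argued that the tracer spectrum is proportional to $k^{-4}E(k)$ times the tracer dissipation rate, $E(k)$ being the energy spectrum.
This gives $k^{-17/3}$ for Kolmogorov's $E\propto k^{-5/3}$ in three dimensions, and $k^{-7}$ for Kraichnan's $E\propto k^{-3}$ in two.
The boundary between the two parts is placed where the turnover and diffusion times agree.
For a velocity of amplitude $U$, with unit diffusivity and domain size, this classical wavenumber is $U^{3/4}$ in the first case and $U^{1/2}$ in the second.
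For a simulation with a frozen Gaussian velocity, see \cite{ccr}.

Much of the rigorous work on tracer spectra concerns other regimes: velocities that are white in time, following Kraichnan \cite{kraichnan}, or Batchelor's $k^{-1}$ range \cite{bbps,cooperman-rowan,liss-mattingly}.
The BHT law was first proved by Jolly and Wirosoetisno for small synthetic velocities, in two dimensions \cite{jw2d} and then in three \cite{jw3d}, the latter for spectra steeper than $k^{-2}$.
The closest work to ours, and the only one we know for large velocities, is their paper \cite{jw}.
It treats static two-dimensional velocities whose spectrum is steeper than $k^{-3}$, or is $k^{-3}$ with a cut-off.
For $\kappa\gtrsim\|u\|_\infty^2$, it writes the tracer above wavenumber $\kappa$ as a term with BHT scaling plus a remainder, whose bound has the same order in $\kappa$ and a small coefficient.
Two problems are left open there.
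One is to reach shallower spectra, Kolmogorov's in particular.
The other is the gap between $U^2$ and the classical $U^{1/2}$; the authors suggest that $U^{1+\eps}$ may be attainable, but see no way of going below the first power.

In this paper we address both problems.
We prove the BHT law for $\kappa\gg U$ in every dimension and for every power law of finite energy, with no cut-off (Thm.~\ref{t:bht}).
We show that the first power cannot be lowered, so that the classical threshold is false for this model (Thm.~\ref{t:sharp}).
The obstruction is sweeping: the large eddies carry the tracer past the small ones, which stay in place.
A corrected law that includes this effect does hold down to the classical wavenumber, up to logarithms (Thm.~\ref{t:swept}).
Finally, we prove the BHT law for a single Fourier mode (Thm.~\ref{t:mode}).

That sweeping distorts synthetic turbulence is known from studies of pair dispersion \cite{thomson-devenish,eyink-benveniste}.
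From \cite{jw} we take the idea of expanding about a tracer that is independent of the high modes of $u$.
Unlike there, we keep the low-mode advection inside the operator being inverted, and we measure every error against $\|\gb\tht\|_2$.
Nothing needs to be known about the Obukhov--Corrsin range.

Our results have three limitations.
The velocity is static, and the failure of the classical threshold says nothing against \cite{bht} for real turbulence, where the small eddies move with the large ones.
We have not optimised the logarithms in Thms.~\ref{t:swept} and~\ref{t:mode}.
For $d\ge3$ and a fixed source, we prove failure below $U$ only when $u$ has no stagnation point, an event of positive probability for Gaussian velocities; whether failure is almost sure remains open.

\bigskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

Let $d\ge2$ and $D:=[0,2\pi]^d$, with periodic boundary conditions. The tracer solves
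\begin{equation}\label{q:tht}
   L\tht := -\Delta\tht+u\cdot\gb\tht=g,
\end{equation}
where $u$, $\tht$ and $g$ are real and have zero mean.
The source $g\ne0$ contains only wavenumbers $|k|<\kpg$, and is deterministic unless we say otherwise.

\noindent{\bf Notation:}
Integrals, the inner product $(\cdot,\cdot)$ and the norms $\|\cdot\|_p$ refer to the normalised measure on $D$.
With $e_k(x):=\ex^{\im k\cdot x}$ and $\hat f_k:=(f,e_k)$, we thus have $\|f\|_2^2=\sum_k|\hat f_k|^2$.
We write $f_{\kappa,\kappa'}$ for the part of $f$ with $\kappa\le|k|<\kappa'$, and put $f^{<\kappa}:=f_{1,\kappa}$ and $f^{>\kappa}:=f_{\kappa,\infty}$.
The matrix $P_k$ projects $\Real^d$ orthogonally onto $k^\perp$.
For a random variable $Z$, we put $[Z]_p:=(\EV|Z|^p)^{1/p}$.
Positive constants $c$, $c'$, $c_1,\dots$ depend only on $d$ and the exponent $\beta$ below; $c$ and $c'$ may change from line to line.

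For each pair $\pm j$ of non-zero lattice vectors, fix an orthonormal basis $n_{j,a}=n_{-j,a}$, $1\le a\le d-1$, of $j^\perp$.
We write $\nu=(j,a)$ and $-\nu=(-j,a)$; when $\nu$ and $j$ appear together, $j$ is the wavevector of $\nu$.
The velocity is
\begin{equation}\label{q:u}
   u=Uv,\qquad v:=\sum\nolimits_\nu|j|^\beta X_\nu\,n_\nu e_j,\qquad U>0.
\end{equation}
Apart from the constraint $X_{-\nu}=\overline{X_\nu}$, the $X_\nu$ are independent.
They are either all uniform on the unit circle, which for $d=2$ is the model of \cite{jw}, or all standard complex Gaussians.
In both cases their law is rotation invariant and $\EV X_\nu\overline{X_\mu}=\delta_{\nu\mu}$.
We put
\begin{equation}
   h:=-\beta-d/2,\qquad \alpha:=\min\{h,1\},\qquad \sigma_j:=U|j|^{\beta-1}.
\end{equation}
Then $E(k)\propto U^2k^{-1-2h}$, and the classical wavenumber is $U^{1/(1+\alpha)}$.
Kolmogorov's spectrum has $h=1/3$, Kraichnan's has $h=1$, and the energy is finite when $h>0$.
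Our standing assumption is only that $h>-1$.

To make sense of \eqref{q:tht} in this range, we use the real skew-symmetric stream matrix
\begin{equation}\label{q:Psi}
   \Psi:=\sum\nolimits_\nu\sigma_jX_\nu M_\nu e_j,\qquad
   M_\nu:=-\im|j|^{-1}(j\otimes n_\nu-n_\nu\otimes j).
\end{equation}
Each $M_\nu$ has norm one, and
\begin{equation}\label{q:div}
   |j|\,e_j\,n_\nu\cdot\gb f=\gb\cdot(M_\nu e_j\gb f),
   \quad\text{so that}\quad u\cdot\gb f=\gb\cdot(\Psi\gb f).
\end{equation}
By \eqref{q:block} below, the dyadic series for $\Psi$ converges uniformly almost surely, as does that for $u$ if $h>0$.
The Lax--Milgram lemma then solves $Lz=F$ uniquely in mean-zero $H^1$, with
\begin{equation}\label{q:energy}
   \|\gb z\|_2\le\|\gbi F\|_2\le(1+\|\Psi\|_\infty)\|\gb z\|_2 .
\end{equation}
The same holds for the adjoint $L^*$, and for any spectral truncation of $u$.

The next two lemmas are standard and are proved in Appendix~\ref{s:app}.
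We write $\dy_\nu$ for the complex derivative $\dy/\dy X_\nu$, regarding $X_\nu$ and $X_{-\nu}$ as separate variables.

\begin{lemma}\label{t:prob}
Let $p\ge2$ and $\lambda\ge1$.
If $F$ is a smooth function of finitely many $X_\nu$ with polynomially bounded gradient, then
\begin{equation}\label{q:poinc}
   [F-\EV F]_p\le c\sqrt p\,\bigl[\bigl(\textstyle\sum_\nu|\dy_\nu F|^2\bigr)^{1/2}\bigr]_p .
\end{equation}
If $Y=\sum_\nu X_\nu y_\nu$ is a finite sum with deterministic $y_\nu\in L^2$, then $\EV\|Y\|_2^2=\sum_\nu\|y_\nu\|_2^2$ and
\begin{equation}\label{q:chaos}
   \bigl[\|Y\|_2^2-\EV\|Y\|_2^2\bigr]_p\le cp\,\bigl(\textstyle\sum_{\nu,\mu}|(y_\nu,y_\mu)|^2\bigr)^{1/2}\le cp\,\EV\|Y\|_2^2 .
\end{equation}
If $Z$ is a random trigonometric polynomial of degree at most $2\lambda$ and $p\ge\log\lambda$, then
\begin{equation}\label{q:sup}
   \bigl[\|Z\|_\infty\bigr]_p\le c\sup\nolimits_x[Z(x)]_p .
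\end{equation}
Finally, for $\lambda<\lambda'\le2\lambda$ and $m\in\{0,1,2\}$,
\begin{equation}\label{q:block}
   \bigl[\|\gb^m\Psi_{\lambda,\lambda'}\|_\infty\bigr]_p\le c\,U\lambda^{m-1-h}(p+\log\lambda)^{1/2}.
\end{equation}
\end{lemma}

\noindent Since $u=\gb\cdot\Psi$, the cases $m=1$ and $m=2$ also bound $u_{\lambda,\lambda'}$ and its gradient.

\begin{lemma}\label{t:slab}
For any unit vector $\xi\in\Real^d$, $\lambda\ge1$ and $\eta>0$,
\begin{equation}
   \sum_{\lambda\le|j|<2\lambda}\frac{\eta^2|j|^2}{\eta^2|j|^2+(j\cdot\xi)^2}\le c\,\lambda^d(\eta+\lambda^{-1}).
\end{equation}
\end{lemma}

\section{General energy spectrum: $h>-1$}\label{s:main}

For $\kappa\ge1$, put
\begin{equation}\label{q:B}
   B=B(\kappa):=\frac1d\,\EV\|\gbi u^{>\kappa}\|_2^2=\frac{d-1}d\sum_{|k|\ge\kappa}\sigma_k^2 .
\end{equation}
This is finite exactly when $h>-1$.
It is comparable to $U^2\kappa^{-2-2h}$, and for $d=2$ it is asymptotic to $\pi U^2\kappa^{2\beta}/(-2\beta)$.
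The BHT law, constant included, is the statement that
\begin{equation}\label{q:R}
   R(\kappa):=\frac{\|\gb\tht^{>\kappa}\|_2^2}{B(\kappa)\,\|\gb\tht\|_2^2}
\end{equation}
is close to one.

We record two crude bounds, to be used on exceptional events.
For $\kappa\ge\kpg$ we have $\Delta\tht^{>\kappa}=(\gb\cdot(\Psi\gb\tht))^{>\kappa}$, so
\begin{equation}\label{q:crude1}
   R(\kappa)\le\|\Psi\|_\infty^2/B,\qquad [R(\kappa)]_2\le c\,\kappa^{2+2h}.
\end{equation}
Also, \eqref{q:energy}, \eqref{q:block} and Cauchy--Schwarz give
\begin{equation}\label{q:crude2}
   \|\gb\tht\|_2^2\le\|\gbi g\|_2^2\le c\,(1+U)^2\,\EV\|\gb\tht\|_2^2 .
\end{equation}

\subsection{Low-mode velocity}

The transfer of tracer to high wavenumbers by a band-limited velocity is controlled by the strain, whatever the speed.
In the following lemma, $H_\lambda$ is the Fourier projection onto $\{k_1\ge\lambda\}$, or onto any other of the $2d$ half-spaces $\{\pm k_i\ge\lambda\}$.

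\begin{lemma}\label{t:loc}
Let $b=b^{<K}$ be real and incompressible, and put $S:=\|\gb b\|_\infty$.
If $z$ is smooth and $F=-\Delta z+b\cdot\gb z$, then for all $\lambda,W>0$,
\begin{align}
   &\|\gb H_{\lambda+W}z\|_2\le\|\gbi H_\lambda F\|_2+\frac{c_1S}{\lambda W}\,\|\gb H_{\lambda-K}z\|_2, \label{q:half}\\
   &\|\gb z^{>\lambda}\|_2\le c\,\|\gbi F^{>\lambda/(2\sqrt d)}\|_2+c\,S\lambda^{-2}\|\gb z\|_2 . \label{q:tail}
\end{align}
\end{lemma}

\begin{proof}
Fix a smooth $q_0:\Real\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$.
Let $Q$ be the multiplier with symbol $q(k_1):=q_0((k_1-\lambda)/W)$.
We can write $q'(t)=\int\omega(s)\ex^{\im st}\,\mathrm{d}s$ with $\int|\omega|=c/W$.
If $\tau_s$ denotes translation by $s$ in $x_1$, then comparing Fourier coefficients gives
\[
   Qb-bQ=\int\omega(s)\,\frac{\tau_sb-b\tau_s}{\im s}\,\mathrm{d}s .
\]
Since $\tau_sb-b\tau_s$ has norm at most $|s|S$ on $L^2$, this commutator has norm at most $cS/W$.
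Now
\[
   (-\Delta+b\cdot\gb)Qz=QF-(Qb-bQ)\cdot\gb z .
\]
We pair this with $Qz$ and take real parts.
As $b=b^{<K}$, only the modes of $z$ with $k_1\ge\lambda-K$ contribute to the last term, so
\[
   \|\gb Qz\|_2^2\le\|\gbi H_\lambda F\|_2\|\gb Qz\|_2+cSW^{-1}\|\gb H_{\lambda-K}z\|_2\|Qz\|_2 .
\]
Using $\|Qz\|_2\le\lambda^{-1}\|\gb Qz\|_2$, we obtain \eqref{q:half}.
For \eqref{q:tail}, cover $\{|k|\ge\lambda\}$ by the half-spaces $\{\pm k_i\ge\lambda/\sqrt d\}$ and apply \eqref{q:half} with both $\lambda$ and $W$ replaced by $\lambda/(2\sqrt d)$.
\end{proof}

\subsection{Sweeping}

To see what to expect, freeze the large-scale velocity and tracer gradient near a point $x$.
A mode $\hat u_k$ then produces a tracer mode of amplitude $-\hat u_k\cdot\gb\tht(x)/(|k|^2+\im k\cdot u(x))$.
The BHT law drops the second term of the denominator.
Keeping it leads to
\begin{align}
   &\TT_\kappa(z):=\frac1B\sum_{|k|\ge\kappa}\frac{\sigma_k^2\,P_k}{1+\kappa^2(k\cdot z)^2/|k|^4},\qquad z\in\Real^d,\label{q:T}\\
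   &R_*(\kappa):=\frac1{\|\gb\tht\|_2^2}\int_D\gb\tht\cdot\TT_\kappa(u^{<\kappa}/\kappa)\,\gb\tht\dx .
\end{align}
By the symmetries of the lattice, $\sum_{|k|\ge\kappa}\sigma_k^2P_k=BI$. Hence, as symmetric matrices,
\begin{equation}\label{q:Tprop}
   0\le I-\TT_\kappa(z)\le\min\{1,|z|^2\}\,I
   \aand
   |\TT_\kappa(z)-\TT_\kappa(z')|\le|z-z'| .
\end{equation}
Our errors are measured, for a constant $A$ to be chosen, by
\begin{equation}\label{q:eps}
   \eps:=\frac U{\kappa^{1+\alpha}}+\frac{\kpg^2}{\kappa^2},\qquad
   \delta:=(\eps\log^A\kappa)^\gamma,\qquad
   \gamma:=\frac{\min\{1,1+h\}}{12}.
\end{equation}
Thus $\delta$ is small once $\kappa$ exceeds $\kpg$ and the classical wavenumber by a power of $\log\kappa$.

Our main results are the following two theorems.

\begin{theorem}\label{t:swept}
Let $d\ge2$ and $h>-1$.
There are constants $A$ and $c$, depending only on $d$ and $\beta$, such that for all $U>0$, $g$ and $\kappa\ge3$ with $\delta\le1$,
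\begin{align}
   &\Prob\bigl(|R(\kappa)-R_*(\kappa)|>c\,\delta\bigr)\le c\,\ex^{-\log^2\kappa},
   \qquad \EV|R(\kappa)-R_*(\kappa)|\le c\,\delta, \label{q:swept1}\\
   &\EV\bigl(|R(\kappa)-R_*(\kappa)|\,\|\gb\tht\|_2^2\bigr)\le c\,\delta\,\EV\|\gb\tht\|_2^2 . \label{q:swept2}
\end{align}
The bounds \eqref{q:swept1} also hold for a random $g$ that depends only on $u^{<\kpg}$.
\end{theorem}

\begin{theorem}\label{t:bht}
Under the hypotheses of Thm.~\ref{t:swept}, if $h>0$ then
\begin{align}
   &\EV|R(\kappa)-1|\le c\,(\delta+U^2/\kappa^2), \label{q:bht1}\\
   &\biggl|\frac{\EV\|\gb\tht^{>\kappa}\|_2^2}{B(\kappa)\,\EV\|\gb\tht\|_2^2}-1\biggr|\le c\,(\delta+\Lambda U^2/\kappa^2). \label{q:bht2}
\end{align}
Here one can always take $\Lambda=\log(2+U)$, and for $d=2$ one can take $\Lambda$ to depend only on $g$ and $\beta$.
If $-1<h\le0$, both bounds hold with right-hand side $c\,\delta$.
In all cases, for fixed $U$ and $g$, $R(\kappa)\to1$ almost surely as $\kappa\to\infty$.
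\end{theorem}

\noindent
As in Thm.~\ref{t:swept}, \eqref{q:bht1} allows $g$ to depend on $u^{<\kpg}$.
If $h>0$ and $\kappa\ge U$, then $\eps\le\kappa^{-\alpha}+\kpg^2/\kappa^2$.
So for a given source $\delta\to0$ as $\kappa\to\infty$, uniformly in $U\le\kappa$, and the BHT law holds as soon as $\kappa/U$ is large too.
For $d=2$, \eqref{q:bht2} is the law of \cite[Thms.~3 and~4]{jw}, now for $\tht$ itself and with $U$ in place of $U^2$.

For $h\le0$ the classical wavenumber $U^{1/(1+h)}$ is the correct threshold up to logarithms, since $R\le1/B$ is small well below it.
Optimality for $h>0$ is the subject of \S\ref{s:sharp}.

\section{Proof of Thms.~\ref{t:swept} and~\ref{t:bht}}\label{s:pf}

We may assume that $\kappa$ exceeds a large constant, since otherwise \eqref{q:crude1}--\eqref{q:crude2} suffice.
Put $\ell:=\log\kappa$, and write $x\lsa y$ for $x\le c\,\ell^cy$, with $c$ independent of $A$.
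As $\eps\le\ell^{-A}$, taking $A$ large makes any quantity that is $\lsa\eps^\gamma$ both as small as we need and at most $c\,\delta$.
We call an event \emph{likely} if it fails with probability at most $c\,\ex^{-\ell^2}$.
By Markov's inequality, $|Z|\le\ex\,[Z]_{\ell^2}$ is likely for any random variable $Z$.

We fix the parameters
\begin{equation}
   K:=\kappa/\ell^2,\qquad N:=\eps^{1/2}\kappa,\qquad \eta:=\eps^{1/3},\qquad J:=\eps^{-1/12}.
\end{equation}
Since $\kappa^{-2}\le\eps\le\ell^{-A}$, we have $\kpg\le N\le K$ and $1/K\le\eta\le1/2$.
Let $b:=u^{<K}$, $S:=\|\gb b\|_\infty$ and $L_0:=-\Delta+b\cdot\gb$.
Summing \eqref{q:block} over dyadic blocks shows that the following bounds are likely:
\begin{align}
   &S\lsa U\kappa^{1-\alpha}\le N^2, \label{q:S}\\
   &\|\Psi^{>K}\|_\infty\lsa B^{1/2}\le c\,\eps,\qquad
   \|\Psi^{>J\kappa}\|_\infty\lsa J^{-1-h}B^{1/2},\qquad
   \|u_{K,\kappa}\|_\infty\lsa\eps\kappa . \label{q:hi}
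\end{align}

We split $\tht=\tco+\vtt+\vfi$, where
\begin{align}
   &L_0\tco=g, \label{q:tco}\\
   &L_0\vtt=-u_{K,J\kappa}\cdot\gb\tco, \label{q:vtt}\\
   &L_0\vfi=-u^{>J\kappa}\cdot\gb\tco-u^{>K}\cdot\gb(\tht-\tco). \label{q:vfi}
\end{align}
From now on we condition on $b$, assumed to satisfy \eqref{q:S}, and write $\EH$ for the conditional expectation.
This fixes $g$ and the smooth function $\tco$.
By linearity we may normalise $\|\gb\tco\|_2=1$.

The proof has three steps.
We show that $\tco$ is concentrated on wavenumbers of order $N\ll\kappa$, then compute $\vtt^{>\kappa}$ using an explicit approximate inverse of $L_0$, and lastly bound $\vfi$.

\subsection{Bounding $\tco$}

For $\lambda\ge\lambda_0:=2\sqrt d\,\kpg+S^{1/2}$, \eqref{q:tail} gives $\|\gb\tco^{>\lambda}\|_2\le cS\lambda^{-2}$.
Summing over $\lambda=2^n\lambda_0$, we find
\begin{equation}\label{q:H2}
   \|\gb^2\tco\|_2\le c\,(\lambda_0+S/\lambda_0)\lsa N .
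\end{equation}
Next, we apply \eqref{q:half} with $W=K$ and $\lambda=(2n-1)K\ge\kpg$ to get
\[
   \|\gb H_{2nK}\tco\|_2\le c_1SK^{-2}\,\|\gb H_{2(n-1)K}\tco\|_2,\qquad n\ge1 .
\]
By \eqref{q:S}, $c_1SK^{-2}\lsa\eps$, so this factor is at most $1/\ex$.
Iterating up to $n=\lfloor\ell^2/(2\sqrt d)\rfloor$ gives
\begin{equation}\label{q:tcotail}
   \|\gb\tco^{>\kappa}\|_2\le c\,SK^{-2}\ex^{-c'\ell^2}\le c\,\eps B^{1/2}.
\end{equation}
For the last inequality we used $S\lsa U\kappa^{1-\alpha}$, $\eps\ge\kappa^{-2}$, and the fact that $\ex^{-c'\ell^2}$ decays faster than any power of $\kappa$.

\subsection{Computing $\vtt^{>\kappa}$}

With $f_\nu:=n_\nu\cdot\gb\tco$, we have
\begin{equation}\label{q:vttsum}
   \vtt=-\sum_{K\le|j|<J\kappa}X_\nu\,\sigma_j|j|\,L_0^{-1}(e_jf_\nu).
\end{equation}
The natural approximation to $L_0^{-1}(e_jf_\nu)$ is $e_jf_\nu/s_j$, where $s_j(x):=|j|^2+\im j\cdot b(x)$.
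When $|b|\gg\kappa$, however, $1/s_j$ varies too quickly where $j$ is nearly orthogonal to $b$.
We therefore regularise it, putting
\begin{equation}
   \rho_j^2:=|s_j|^2+\eta^2|j|^2|b|^2,\qquad
   w_\nu:=\frac{\overline{s_j}}{\rho_j^2}\,f_\nu,\qquad
   r_j:=\frac{\eta^2|j|^2|b|^2}{\rho_j^2}.
\end{equation}
Then $s_jw_\nu=(1-r_j)f_\nu$ and $0\le r_j\le1$.
The defect $r_j$ is small on average over $j$, however large $b$ is.
Indeed, Lemma~\ref{t:slab} with $\xi=b(x)/|b(x)|$, together with $\eta\ge1/K$, gives
\begin{equation}\label{q:rsum}
   \sum_{|j|\ge K}\sigma_j^2\,r_j(x)\le c\,\eta\,U^2K^{-2-2h}\lsa\eta B
   \qquad\text{for every }x .
\end{equation}

As a function of $b$, the factor $\overline{s_j}/\rho_j^2$ is bounded by $1/\rho_j$ and its gradient by $5|j|/\rho_j^2$.
Since $\rho_j\ge|j|^2$, it follows that $\rho_j|\gb w_\nu|\le|\gb f_\nu|+5S|f_\nu|/|j|$.
Using \eqref{q:H2} and $S/|j|\lsa N^2/\kappa\le N$, we get
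\begin{equation}\label{q:w}
   \|w_\nu\|_2\le|j|^{-2},\qquad
   \|\rho_j\gb w_\nu\|_2\lsa N,\qquad
   \|\gb w_\nu\|_2\lsa N|j|^{-2}.
\end{equation}

Let $z_\nu:=L_0^{-1}(e_jf_\nu)-e_jw_\nu$. A direct computation gives
\begin{equation}\label{q:res}
   L_0z_\nu=e_j\bigl(r_jf_\nu-(b-\im j)\cdot\gb w_\nu\bigr)+\gb\cdot(e_j\gb w_\nu).
\end{equation}
By \eqref{q:div}, $\|\gbi(e_jf_\nu)\|_2\le|j|^{-1}$, so \eqref{q:energy} and \eqref{q:w} imply $\|\gb z_\nu\|_2\lsa|j|^{-1}$.
We now apply \eqref{q:tail} to \eqref{q:res} with $\lambda=\kappa$, using $|b|+|j|\le2\rho_j/(\eta|j|)$:
\begin{equation}\label{q:z}
   |j|\,\|\gb z_\nu^{>\kappa}\|_2
   \lsa\frac{|j|}\kappa\|r_jf_\nu\|_2+\frac N{\eta\kappa}+\frac N{|j|}+\frac S{\kappa^2}
   \lsa J\|r_jf_\nu\|_2+\eta^{1/2}.
\end{equation}
Here we used $N/(\eta\kappa)=\eta^{1/2}$.

The main part of $\gb\vtt^{>\kappa}$ will be
\begin{equation}
   Y:=\sum_{\kappa\le|j|<J\kappa}X_\nu y_\nu,\qquad y_\nu:=-\im\,\sigma_j|j|\,j\,e_jw_\nu .
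\end{equation}
The difference $(e_jw_\nu)^{>\kappa}-1_{|j|\ge\kappa}\,e_jw_\nu$ involves only the modes of $w_\nu$ of modulus at least $\bigl||j|-\kappa\bigr|$.
By \eqref{q:w}, its norm is $\lsa|j|^{-2}\eta^{1/2}$ outside the shell $\Sigma:=\{j:\bigl||j|-\kappa\bigr|\le\eta\kappa\}$, and at most $|j|^{-2}$ inside it.
Substituting
\[
   \gb L_0^{-1}(e_jf_\nu)=\gb z_\nu+e_j\gb w_\nu+\im j\,e_jw_\nu
\]
in \eqref{q:vttsum}, we obtain $\gb\vtt^{>\kappa}-Y=\sum_{K\le|j|<J\kappa}X_\nu y'_\nu$, where the $y_\nu'$ are determined by $b$ and
\[
   \|y'_\nu\|_2\lsa\sigma_j\bigl(J\|r_jf_\nu\|_2+\eta^{1/2}+1_{j\in\Sigma}\bigr).
\]
As $1\le\eta\kappa\le\kappa/2$, we have $\sum_{j\in\Sigma}\sigma_j^2\le c\,\eta B$.
Together with \eqref{q:rsum} and $|f_\nu|\le|\gb\tco|$, this gives $\sum_\nu\|y'_\nu\|_2^2\lsa J^2\eta B=\eps^{1/6}B$.
By \eqref{q:chaos}, it is therefore likely that
\begin{equation}\label{q:vttY}
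   \|\gb\vtt^{>\kappa}-Y\|_2\lsa\eps^{1/12}B^{1/2}.
\end{equation}

It remains to evaluate $\|Y\|_2^2$.
Since $|w_\nu|=(1-r_j)|f_\nu|/|s_j|$ and $\sum_a|f_{j,a}|^2=|P_j\gb\tco|^2$,
\[
   \EH\|Y\|_2^2=\sum_{\kappa\le|j|<J\kappa}\sigma_j^2\int_D\frac{(1-r_j)^2\,|P_j\gb\tco|^2}{1+(j\cdot b)^2/|j|^4}\dx .
\]
Removing the factor $(1-r_j)^2$ costs $\lsa\eta B$ by \eqref{q:rsum}, and adding the terms with $|j|\ge J\kappa$ costs at most $cJ^{-2-2h}B$.

For the fluctuations, let $\mu$ have wavevector $l$.
One integration by parts and \eqref{q:w} give
\[
   |(y_\nu,y_\mu)|\lsa\sigma_j\sigma_l\min\{1,N/|j-l|\}.
\]
The pairs with $|j-l|>\eta\kappa$ thus contribute $\lsa\eta B^2$ to $\sum|(y_\nu,y_\mu)|^2$.
The remaining pairs contribute $\lsa\eta^dB^2$, because $\sigma_l^2\le cB\kappa^{-d}$ for $|l|\ge\kappa$.
By \eqref{q:chaos}, $\bigl|\|Y\|_2^2-\EH\|Y\|_2^2\bigr|\lsa\eta^{1/2}B$ is likely, and hence so is
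\begin{equation}\label{q:Y}
   \Bigl|\|Y\|_2^2-B\int_D\gb\tco\cdot\TT_\kappa(b/\kappa)\gb\tco\dx\Bigr|\lsa\eps^\gamma B .
\end{equation}

\subsection{Bounding $\vfi$}

Since $L(\tht-\tco)=-\gb\cdot(\Psi^{>K}\gb\tco)$, \eqref{q:energy} gives
\begin{equation}\label{q:diff}
   \|\gb(\tht-\tco)\|_2\le\|\Psi^{>K}\|_\infty .
\end{equation}
Applying \eqref{q:energy} to \eqref{q:vfi} and using \eqref{q:hi}, we then have
\begin{equation}\label{q:vfibd}
   \|\gb\vfi\|_2\le\|\Psi^{>J\kappa}\|_\infty+\|\Psi^{>K}\|_\infty^2\lsa\eps^\gamma B^{1/2}.
\end{equation}

By \eqref{q:tcotail}, \eqref{q:vttY} and \eqref{q:vfibd}, $\|\gb\tht^{>\kappa}-Y\|_2\lsa\eps^\gamma B^{1/2}$.
So \eqref{q:Y} also holds with $\gb\tht^{>\kappa}$ in place of $Y$.
By \eqref{q:Tprop}, \eqref{q:hi} and \eqref{q:diff}, replacing $b$ by $u^{<\kappa}$ and $\tco$ by $\tht$ changes the integral in \eqref{q:Y} by $\lsa\eps$; moreover $\bigl|\|\gb\tht\|_2-1\bigr|\lsa\eps$.
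Hence $|R-R_*|\lsa\eps^\gamma$ is likely, which is the first bound in \eqref{q:swept1}.

On the exceptional event we use $0\le R_*\le1$, \eqref{q:crude1} and Cauchy--Schwarz.
Its contribution to $\EV|R-R_*|$ is at most $\kappa^c\ex^{-\ell^2/2}$, whereas $\delta\ge\kappa^{-1/6}$.
For \eqref{q:swept2} we also use \eqref{q:crude2} and $U\le\kappa^2$.
This proves Thm.~\ref{t:swept}.\qed

\subsection{Removing the sweeping}\label{s:bhtpf}

We turn to Thm.~\ref{t:bht}.
With $V:=\|u^{<\kappa}\|_\infty$, \eqref{q:Tprop} gives
\begin{equation}
   0\le1-R_*\le V^2/\kappa^2 .
\end{equation}
If $h\le0$, then by \eqref{q:block} it is likely that $V\lsa U\kappa^{-h}\le\eps\kappa$, and the exceptional event is handled as above.

If $h>0$, then \eqref{q:block} gives $[V]_p\le cU\sqrt p$, and \eqref{q:bht1} follows.
By H\"older's inequality and \eqref{q:crude2},
\[
   \EV\bigl(V^2\|\gb\tht\|_2^2\bigr)\le[V^2]_p\,\bigl(c\,(1+U)^2\bigr)^{1/p}\,\EV\|\gb\tht\|_2^2 .
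\]
Taking $p=2+\log(2+U)$ and using \eqref{q:swept2}, we get \eqref{q:bht2} with $\Lambda=\log(2+U)$.

For $d=2$, write $v=\gb^\perp\psi$.
Testing \eqref{q:tht} with $\psi$ and using $v\cdot\gb\psi=0$ gives $(\gb\tht,\gb\psi)=(g,\psi)$.
Now $(g,\psi)$ is a finite sum of independent variables, at least one of which has no atoms.
Hence
\begin{equation}\label{q:lower}
   \|\gb\tht\|_2\ge|(g,\psi)|/\|\gb\psi\|_2>0\quad\text{almost surely},
\end{equation}
and this lower bound does not depend on $U$.
Thus $\|\gb\tht\|_2^2\le\|\gbi g\|_2^2\le\Lambda\,\EV\|\gb\tht\|_2^2$ with $\Lambda=\Lambda(g,\beta)$, which gives \eqref{q:bht2} with this $\Lambda$.

Finally, for fixed $U$ and $g$, it is likely that $|R-1|\le c\,\delta+V^2/\kappa^2$ with $V\lsa U\max\{1,\kappa^{-h}\}$.
Since $R(\kappa)$ depends only on $\lceil\kappa^2\rceil$, the Borel--Cantelli lemma gives $R(\kappa)\to1$ almost surely.\qed

\section{Below the transition: $\kappa\lesssim U$}\label{s:sharp}

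In this section $h>0$, so that $v$ is continuous.
Let $\mathcal I$ be the closed subspace of mean-zero $H^1$ functions $f$ with $v\cdot\gb f=0$.
Define $\tht_\infty\in\mathcal I$ by
\begin{equation}\label{q:thtinf}
   (\gb\tht_\infty,\gb f)=(g,f)\qquad\text{for all }f\in\mathcal I .
\end{equation}
For $d=2$ we have $\psi\in\mathcal I$ and $(g,\psi)\ne0$, so $\tht_\infty\ne0$ almost surely.
In this case we put $\Phi(0):=0$ and, for $\tau>0$,
\begin{align}
   &\Phi(\tau):=\frac1{\|\gb\tht_\infty\|_2^2}\int_D\mathcal F(|v|/\tau)\,|\gb\tht_\infty|^2\dx,\\
   &\mathcal F(s):=\int_1^\infty\frac{4(1+h)\,t^{-3-2h}}{1+s^2/t^2+\sqrt{1+s^2/t^2}}\,\mathrm{d}t .
\end{align}
The function $\mathcal F$ decreases strictly from $\mathcal F(0)=1$ to $0$.

\begin{theorem}\label{t:sharp}
Let $h>0$ and $r>1/(1+\alpha)$.
Let $U\to\infty$, with $\kappa\ge U^r$ and $\kappa/U\to\tau\in[0,\infty)$.
\begin{enumerate}
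\item[(a)] If $d=2$, then for every fixed $g$ we have $\EV|R(\kappa)-\Phi(\tau)|\to0$ and
\begin{equation}\label{q:cross}
   \frac{\EV\|\gb\tht^{>\kappa}\|_2^2}{B(\kappa)\,\EV\|\gb\tht\|_2^2}\to
   \frac{\EV\bigl(\Phi(\tau)\|\gb\tht_\infty\|_2^2\bigr)}{\EV\|\gb\tht_\infty\|_2^2}.
\end{equation}
Both limits vanish if $\tau=0$, and lie strictly between $0$ and $1$ if $\tau>0$.
\item[(b)] If $\tau=0$, then for every fixed $g$, $R(\kappa)\to0$ in probability on the event that $v$ has no zeros.
For Gaussian $X_\nu$ and $d\ge3$, this event has positive probability.
\item[(c)] If $\tau=0$, then for every $d\ge2$ and either law of $X_\nu$ there are sources $g$, depending on $U$ and $u^{<\kpg}$, for which $\delta\to0$ and $\EV R(\kappa)\to0$.
\end{enumerate}
\end{theorem}

\noindent
For the velocities of \cite{jw} with $\beta<-2$, and for Kraichnan's $\beta=-2$ without cut-off, the BHT law thus overestimates the tracer at $\kappa=U^r$ by an unbounded factor, for every $r\in(1/2,1)$.
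Parts (b) and (c) show that the threshold in \eqref{q:bht1} is also optimal in higher dimensions.

\begin{proof}
For fixed $g$ we have $\delta\to0$.
By \eqref{q:block}, $\EV\|u^{>\kappa}\|_\infty/\kappa\to0$.
By Thm.~\ref{t:swept} and \eqref{q:Tprop}, we may therefore replace $R(\kappa)$ by
\[
   \tilde R:=\frac1{\|\gb\tht\|_2^2}\int_D\gb\tht\cdot\TT_\kappa(Uv/\kappa)\,\gb\tht\dx\in[0,1].
\]
For $z\ne0$, we apply Lemma~\ref{t:slab} to the block $\lambda\le|k|<2\lambda$ of \eqref{q:T}, with $\xi=z/|z|$ and $\eta=2\lambda/(\kappa|z|)$.
Summing over $\lambda=2^n\kappa$ gives
\begin{equation}\label{q:Tdecay}
   |\TT_\kappa(z)|\le c\,(|z|^{-1}+\kappa^{-1}).
\end{equation}
We also note that $v(x)$ has no atom at $0$, for any $x$.
By Fubini, $v\ne0$ almost everywhere, almost surely.

(a) We first recall the argument, familiar from \cite{bhn}, that $\tht\to\tht_\infty$ strongly in $H^1$.
The family $\tht$ is bounded in $H^1$.
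Dividing \eqref{q:tht} by $U$ shows that every weak limit point lies in $\mathcal I$, and testing with $f\in\mathcal I$ shows that it satisfies \eqref{q:thtinf}.
So $\tht\to\tht_\infty$ weakly, and
\[
   \|\gb\tht\|_2^2=(g,\tht)\to(g,\tht_\infty)=\|\gb\tht_\infty\|_2^2,
\]
which makes the convergence strong.

If $\tau=0$, then \eqref{q:Tdecay} and dominated convergence give $\tilde R\to0$ almost surely.
If $\tau>0$, we use that the Riemann sums $\TT_\kappa(z)$ converge to a limit $\TT(z)$, locally uniformly by \eqref{q:Tprop}.
For a unit vector $\xi\perp z$ we have $|P_k\xi|^2=\cos^2\phi$, where $\phi$ is the angle between $k$ and $z$.
With $t=|k|/\kappa$, this gives
\[
   \xi\cdot\TT(z)\xi=(2+2h)\int_1^\infty t^{-3-2h}\,\frac1{2\pi}\int_0^{2\pi}\frac{2\cos^2\phi\,\mathrm{d}\phi}{1+(|z|/t)^2\cos^2\phi}\,\mathrm{d}t=\mathcal F(|z|).
\]
Since $\gb\tht_\infty\perp v$, we conclude that $\tilde R\to\Phi(\tau)$ almost surely, and $0<\Phi(\tau)<1$ because $v\ne0$ almost everywhere.
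Both assertions now follow by bounded convergence, using $\|\gb\tht\|_2\le\|\gbi g\|_2$ and \eqref{q:swept2} for \eqref{q:cross}.

(b) By \eqref{q:Tdecay}, $\tilde R\le c\,\kappa/(U\min|v|)+c/\kappa\to0$ when $v$ has no zeros.
Now let $d\ge3$, and let $j$ be the first coordinate vector.
If $X_{j,1}=1$ and $X_{j,2}=\im$, these two modes and their conjugates contribute $2(n_{j,1}\cos x_1-n_{j,2}\sin x_1)$ to $v$, a field of constant length $2$.
By \eqref{q:block}, there is a $\lambda>1$ with $\Prob(\|v^{>\lambda}\|_\infty<1)>0$.
In the Gaussian case, $v^{<\lambda}$ is uniformly within distance $1$ of the above field with positive probability, independently of $v^{>\lambda}$.
When both events occur, $v$ has no zeros.

(c) Take $\lambda=U^{r'}$ with $1/(1+\alpha)<r'<r$, and put $f:=\sin x_1$ and $g:=-\Delta f+u^{<\lambda}\cdot\gb f$.
Then $\kpg=\lambda+1$ and $\delta\to0$, so $R$ may again be replaced by $\tilde R$.
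Since $L(\tht-f)=-u^{>\lambda}\cdot\gb f$, we have $\|\gb(\tht-f)\|_2\le\|\Psi^{>\lambda}\|_\infty$, which tends to zero in probability by \eqref{q:block}.
As in (a), \eqref{q:Tdecay} then gives $\EV\tilde R\to0$.
\end{proof}

\section{Individual modes}\label{s:mode}

So far we have summed over wavenumbers, as in \cite{jw}.
The prediction of \cite{bht} concerns the spectral density, and this too can be proved.

\begin{theorem}\label{t:mode}
Let $d\ge2$, $h>0$ and $U\ge1$.
There are constants $A$ and $c$, depending only on $d$ and $\beta$, with the following property.
If $\kappa:=|k|\ge3$ and $\eps_1:=(U+\kpg)/\kappa$ satisfy $\delta_1:=(\eps_1\log^A\kappa)^{1/2}\le1$, then
\begin{equation}\label{q:mode}
   \Bigl|\EV|\hat\tht_k|^2-U^2|k|^{2\beta-4}\,\EV\|P_k\gb\tht\|_2^2\Bigr|\le c\,\delta_1\,U^2|k|^{2\beta-4}\,\EV\|\gb\tht\|_2^2 .
\end{equation}
\end{theorem}

\noindent
Summing over the lattice points of any sphere $|k|=\kappa$, we get
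\begin{equation}
   \sum_{|k|=\kappa}\EV|\hat\tht_k|^2=\bigl(1+O(\delta_1)\bigr)\,\frac{\EV\|\gb\tht\|_2^2}{d\,\kappa^4}\sum_{|k|=\kappa}\EV|\hat u_k|^2 .
\end{equation}
For $d=3$ and $\beta=-11/6$, summing over unit shells gives the $k^{-17/3}$ spectrum.

The proof bounds the sensitivity of $\hat\tht_k$ to each $X_\nu$ by means of an adjoint solution, as is done in quantitative homogenisation \cite{gloria-otto}.
The conditional means are controlled by a complex translation, in the manner of Combes and Thomas \cite{combes-thomas}.

\begin{proof}
We keep the notation of \S\ref{s:pf}, noting that $\eps\le\eps_1$, and again take $\kappa$ and $A$ large.
By \eqref{q:block}, it is likely that \eqref{q:S} holds and that
\begin{equation}\label{q:blow}
   \|\gb\Psi^{<K}\|_\infty\le c\,U\ell\le K .
\end{equation}
By \eqref{q:crude2} and $1\le U\le\kappa$, the exceptional event contributes negligibly to \eqref{q:mode}.
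So we fix such a $b$, normalise $\|\gb\tco\|_2=1$, and take all moments $[\,\cdot\,]_p$ conditionally on $b$.
We also truncate $u$ at a wavenumber larger than $2\kappa$.
Our bounds will not depend on the truncation, which is removed at the end by \eqref{q:energy} and bounded convergence.

Let $\phi$ solve $L^*\phi=-\Delta\phi-u\cdot\gb\phi=e_k$, and put
\[
   G:=\kappa\gb\phi,\qquad G_0:=\im(k/\kappa)\,e_k .
\]
Fix a smooth $\chi:\Real^d\to[0,1]$ with $\chi(m)=1$ for $|m|\le1/4$ and $\chi(m)=0$ for $|m|\ge1/2$.
Let $\Pi_\lambda$ be the multiplier with symbol $\chi(m/\lambda)$, and put $\Pi:=\Pi_\kappa$.
We shall use twice that, for vector fields $Z$ and $Z'$, Parseval's identity gives
\begin{equation}\label{q:pars}
   \sum_{|j|\ge K}\sigma_j^2\,|(M_\nu e_jZ,Z')|^2\lsa U^2\kappa^{2\beta-2}\,\|Z\|_\infty^2\|Z'\|_2^2,
\end{equation}
and likewise with the norms of $Z$ and $Z'$ exchanged.

\emph{Step 1: conditional means.}
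For $y\in\mathbb C^d$, let $L_y$ be the operator $L$ with $\Psi^{<K}$ replaced by $\Psi^{<K}(\cdot+y)$.
By Taylor's series, Bernstein's inequality and \eqref{q:blow}, if $|\mathrm{Im}\,y|\le c'/K$ then $\Psi^{<K}(\cdot+y)$ is uniformly within $1/2$ of the real skew matrix $\Psi^{<K}(\cdot+\mathrm{Re}\,y)$.
In this strip $L_y$ is coercive with constant $1/2$.
So for $m\ne0$, the function $\Gamma(y):=\EH(L_y^{-1}e_m,e_k)$ is holomorphic there and bounded by $2$.

For real $y$, the law of $\Psi^{>K}$ is invariant under translation by $y$.
This gives $\Gamma(y)=\ex^{\im(k-m)\cdot y}\,\Gamma(0)$, and the identity extends to the strip.
Choosing $\mathrm{Im}\,y$ opposite to $k-m$, we find
\[
   |\EH(L^{-1}e_m,e_k)|\le2\,\ex^{-c'\ell^2}\qquad\text{for }0<|m|\le\kappa/2 .
\]
Now $\hat\phi_m=\overline{(L^{-1}e_m,e_k)}$.
Also $\kpg\le\kappa/2$, and $\|\gbi g\|_2\le1+\|\Psi^{<K}\|_\infty\le c\,\kappa$ by \eqref{q:energy}.
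Therefore
\begin{equation}\label{q:means}
   |\EH\hat\tht_k|+\|\EH\,\Pi G\|_\infty\le\kappa^c\,\ex^{-c'\ell^2}.
\end{equation}

\emph{Step 2: the adjoint solution.}
We claim that, with $p:=\ell$,
\begin{equation}\label{q:G}
   \bigl[\|G-G_0\|_\infty\bigr]_p\lsa\eps_1 .
\end{equation}
The equation for $\phi$ gives
\[
   (1-\Pi_\lambda)(G-G_0)=\gb(-\Delta)^{-1}(1-\Pi_\lambda)(u\cdot G).
\]
By dyadic decomposition, the kernel of $\gb(-\Delta)^{-1}(1-\Pi_\lambda)$ has $L^1$ norm at most $c_2/\lambda$.
Taking $\lambda=\kappa+2c_2\|u\|_\infty$ and using $\|\Pi_\lambda G\|_\infty\le c\lambda^{d/2}\|G\|_2\le c\lambda^{d/2}$, we get the rough bound
\begin{equation}\label{q:Grough}
   \|G\|_\infty\le c\,(\kappa+\|u\|_\infty)^{d/2}.
\end{equation}
Taking $\lambda=\kappa$ instead, so that $\Pi G_0=0$, we get
\begin{equation}\label{q:Gsplit}
   \|G-G_0\|_\infty\le\|\Pi G\|_\infty+c_2\,\kappa^{-1}\|u\|_\infty\|G\|_\infty .
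\end{equation}
By \eqref{q:blow}, and \eqref{q:block} with exponent $\ell^3$, we have $\|u\|_\infty\le c\,U\ell^2$ outside an event of probability $\ex^{-\ell^3}$.
On that event we use \eqref{q:Grough} and Cauchy--Schwarz.
The last term of \eqref{q:Gsplit} thus has $p$th moment norm $\lsa\eps_1[\|G\|_\infty]_p+\kappa^c\ex^{-\ell^2/2}$.

For the first term, fix $x$.
Each component of $\Pi G(x)$ has the form $\kappa(\phi,\omega)$, where $\omega$ is deterministic and $\|\gbi\omega\|_2\le c\,\kappa^{d/2}$.
Put $\zeta:=L^{-1}\omega$, so that $\|\gb\zeta\|_2\le c\,\kappa^{d/2}$.
Differentiating the equation for $\phi$ gives $L^*\dy_\nu\phi=\sigma_j\gb\cdot(M_\nu e_j\gb\phi)$, whence
\[
   \kappa\,\dy_\nu(\phi,\omega)=-\sigma_j(M_\nu e_jG,\gb\zeta).
\]
Since $U\kappa^{\beta-1+d/2}=U\kappa^{-1-h}\le\eps_1$, \eqref{q:poinc} and \eqref{q:pars} give
\[
   [\Pi G(x)-\EH\,\Pi G(x)]_p\lsa\eps_1\bigl[\|G\|_\infty\bigr]_p .
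\]
Combining this with \eqref{q:sup}, \eqref{q:means}, \eqref{q:Gsplit} and $\eps_1\ge1/\kappa$, we arrive at
\[
   \bigl[\|G-G_0\|_\infty\bigr]_p\lsa\eps_1\bigl(1+\bigl[\|G-G_0\|_\infty\bigr]_p\bigr).
\]
The left-hand side is finite by \eqref{q:Grough}, so \eqref{q:G} follows for $A$ large.

\emph{Step 3: the variance.}
Differentiating \eqref{q:tht} and pairing with $\phi$, we have
\[
   \dy_\nu\hat\tht_k=\kappa^{-1}\sigma_j(M_\nu e_j\gb\tht,G).
\]
We compare $\hat\tht_k$ with the centred linear function
\[
   Y_k:=-\kappa^{-2}(u^{>K}\cdot\gb\tco,e_k),\qquad
   \dy_\nu Y_k=\kappa^{-1}\sigma_j(M_\nu e_j\gb\tco,G_0).
\]
By \eqref{q:poinc} and \eqref{q:pars}, the conditional variance of $\hat\tht_k-Y_k$ is
\[
   \lsa U^2\kappa^{2\beta-4}\,\EH\bigl(\|G-G_0\|_\infty\|\gb\tht\|_2+\|\gb(\tht-\tco)\|_2\bigr)^2 .
\]
By \eqref{q:diff} and \eqref{q:block},
\begin{equation}\label{q:diff4}
   \bigl[\|\gb(\tht-\tco)\|_2\bigr]_4\lsa\eps_1 .
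\end{equation}
Using also \eqref{q:G} and \eqref{q:means}, we conclude that
\begin{equation}\label{q:lin}
   \EH|\hat\tht_k-Y_k|^2\lsa\eps_1^2\,U^2\kappa^{2\beta-4}.
\end{equation}

Finally,
\[
   \EH|Y_k|^2=U^2\kappa^{-4}\sum\nolimits_j|j|^{2\beta}\,\bigl|P_j\,\widehat{(\gb\tco)}_{k-j}\bigr|^2,
\]
where the sum runs over the modes of $u^{>K}$.
Give the other $j$ weight zero.
Then for every $j$, the matrix weight $|j|^{2\beta}P_j$ differs from $\kappa^{2\beta}P_k$ by $\lsa\kappa^{2\beta-1}|k-j|$.
This holds by smoothness when $|k-j|\le\kappa/2$, and otherwise because both weights are $\lsa\kappa^{2\beta}$.
With \eqref{q:H2}, it follows that
\[
   \Bigl|\EH|Y_k|^2-U^2\kappa^{2\beta-4}\|P_k\gb\tco\|_2^2\Bigr|\lsa U^2\kappa^{2\beta-5}\|\gb^2\tco\|_2\lsa\eps_1^{1/2}\,U^2\kappa^{2\beta-4}.
\]
By \eqref{q:lin} and \eqref{q:diff4}, the same bound holds with $\hat\tht_k$ in place of $Y_k$ and $\EH\|P_k\gb\tht\|_2^2$ in place of $\|P_k\gb\tco\|_2^2$.
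Moreover $\|\gb\tco\|_2^2\le2\,\EH\|\gb\tht\|_2^2$.
Undoing the normalisation and averaging over $b$ gives \eqref{q:mode}.
\end{proof}

\appendix
\section{Proofs of basic inequalities}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{t:prob}]
We use the Maurey--Pisier inequality \cite[Thm.~2.2]{pisier}: if $\xi$ is a standard Gaussian vector in $\Real^n$, $f$ is locally Lipschitz and $p\ge2$, then $[f(\xi)-\EV f(\xi)]_p\le c\sqrt p\,[\,|\gb f(\xi)|\,]_p$, with $c$ absolute.
Both of our laws are Lipschitz images of a Gaussian; for the uniform phase take $\exp(2\pi\im\,\mathcal N(\xi))$, with $\mathcal N$ the normal distribution function.
The chain rule then gives \eqref{q:poinc}. In particular,
\begin{equation}\label{q:khin}
   \bigl[\textstyle\sum_\nu a_\nu X_\nu\bigr]_p\le c\sqrt p\,\bigl(\textstyle\sum_\nu|a_\nu|^2\bigr)^{1/2}.
\end{equation}

For \eqref{q:chaos}, we have $\dy_\nu\|Y\|_2^2=(y_\nu,Y)+(Y,y_{-\nu})$.
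We apply \eqref{q:poinc}, then Minkowski's inequality in $L^{p/2}$, and then \eqref{q:khin} to each $(Y,y_\nu)$.
The second bound in \eqref{q:chaos} is Cauchy--Schwarz.

For \eqref{q:sup}, Bernstein's inequality gives $\|Z\|_\infty\le c\lambda^{d/p}\|Z\|_p\le c\,\|Z\|_p$; we take $p$th powers and expectations.
Lastly, \eqref{q:block} follows from \eqref{q:sup} and \eqref{q:khin} with exponent $p+\log\lambda$, since $\sum_{\lambda\le|j|<2\lambda}|j|^{2m}\sigma_j^2\le c\,U^2\lambda^{2m-2-2h}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{t:slab}]
Choose a coordinate $i$ with $|\xi_i|\ge d^{-1/2}$.
The summand is at most $\bigl(1+(j\cdot\xi)^2/(2\eta\lambda)^2\bigr)^{-1}$.
With the other coordinates fixed, this is a unimodal function of $j_i$ with maximum at most $1$ and integral at most $c\,\eta\lambda$.
Its sum over $j_i$ is therefore at most $c\,(1+\eta\lambda)$.
There are at most $c\lambda^{d-1}$ choices of the other coordinates.
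\end{proof}

\end{document}
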